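# Which Coalgebras Have Paths? Open Morphisms for Probabilistic, Weighted and General Branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coalgebra homomorphisms and open maps both describe functional bisimulations. They are known to agree for non-deterministic branching, while for probabilistic branching there is an impossibility theorem. We determine the exact scope of open maps over sets: the coalgebras of a set functor can be described by path lifting if and only if the functor preserves inverse images and intersections. Every accessible such functor embeds into the powerset of a polynomial functor, so that its homomorphisms, behavioural equivalence and simulations become those of non-deterministic tree automata. This includes probabilistic and positively weighted systems, and it excludes weights that can cancel. We also construct a path category for labelled Markov processes on analytic spaces, whose open maps are the zigzag morphisms and whose bisimilarity is probabilistic bisimilarity. The notion of open map is unchanged throughout. The impossibility theorem is avoided by letting paths be larger than the systems in which they run.

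## 1 Introduction

Bisimulation has two standard categorical accounts. In *coalgebra* [17], a functor $G$ specifies the type of a transition, and functional bisimulations are $G$-homomorphisms. In the theory of *open maps* [12], one specifies a category of paths, and functional bisimulations are the morphisms along which runs of paths lift. Lasota [15] translated open maps into coalgebra. Wißmann, Dubut, Katsumata and Hasuo [19] gave a converse for powerset-like branching, and left probabilistic and weighted branching open.

The evidence so far has been negative. Desharnais, Edalat and Panangaden reported that they could not fit Markov processes into the open map framework [3, p. 188]. Cheng and Nielsen [2] use paths with infinitesimal probabilities, but these detect only the underlying transition graph [5]. Dubut and Wißmann [5] proved that no path category *inside* the category of finitely branching generative probabilistic systems gives the right open maps or the right bisimilarity. They therefore weakened the lifting property, allowing a path to be split while it is lifted.

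We show that the original lifting property suffices, and we determine for which set functors it does.

- **Classification** (Theorem 3.9). A set functor has an open map model, in a very liberal sense, iff it preserves inverse images and intersections. For accessible functors this is also equivalent to being a subfunctor of $\mathcal PF$ with $F$ polynomial. So whenever such a functor has any model, it has one in the setting of [19].
- **Representation** (Theorems 3.5 and 3.6). In that model, open maps are homomorphisms and bisimilarity is behavioural equivalence. We also characterize the notions of simulation that such an embedding can turn into ordinary simulation. In particular, the category in the impossibility theorem is a *full* subcategory of one in which open maps succeed.
- **Continuous state spaces** (Theorem 5.3). Probabilistic bisimilarity of analytic labelled Markov processes is an open map bisimilarity. Here the paths are themselves Markov processes.

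| Systems | Described by open maps? | Reference |
|---|---|---|
| non-deterministic | yes | [12, 19] |
| discrete probabilistic, Segala | yes | Section 4.2 |
| weighted in a monoid $W$ | iff $W$ is positive | Section 4.1 |
| monotone neighbourhood, filter | no | Section 4.3 |
| analytic Markov processes | yes, modulo null sets | Section 5 |

The main idea is to do all splitting in advance. A step of one of our paths visits each of its successors infinitely often. It therefore has room to follow any later division of a successor into several states.

Several ingredients come from earlier work. The need for splitting was identified in [5]. Our transitions are built from the relations that define the Moss liftings of a lax extension [16]. Goncharov et al. [8] proved that functors preserving inverse images have identity-preserving lax extensions. We need one that is compatible with supports, and obtain it by restricting the coBarr relator [9], which goes back to precongruences [1]. Supports are used in a related way for neighbourhood systems in [7]. Section 5 uses the saturation idea of Hoover and Keisler [11] and Edalat's semi-pullback construction [6].

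*Notation.* Maps are identified with their graphs. We write $R;Q$ for the composite of relations in diagrammatic order, $R^\circ$ for the converse, and $R[B]$ for the image of a set.

## 2 Open maps, coalgebras and simulations

### 2.1 Open maps

**Definition 2.1 ([12]).** An *open map situation* is a functor $J\colon\mathbb P\to\mathbb M$ such that $\mathbb P$ has an initial object $0$ and $J0$ is initial in $\mathbb M$. A *run* of a path $p\in\mathbb P$ in $X$ is a morphism $Jp\to X$. A morphism $h\colon X\to Y$ is *open* if, for every $m\colon p\to q$ and all runs $r\colon Jp\to X$ and $s\colon Jq\to Y$ with $s\cdot Jm=h\cdot r$, there is $r'\colon Jq\to X$ with $r'\cdot Jm=r$ and $h\cdot r'=s$.

A *strong path bisimulation* between $X$ and $Y$ is a set of pairs of runs $(Jp\to X,\ Jp\to Y)$ with three properties. It contains the pair for $p=0$. It is closed under restriction along morphisms of $\mathbb P$. Every extension of one component along such a morphism is matched by an extension of the other. A span of open maps $f,g$ yields the strong path bisimulation consisting of all pairs $(f\cdot r,\ g\cdot r)$.

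### 2.2 Coalgebras and supports

Let $G$ be a set functor. Coalgebras $(X,\xi\colon X\to GX,x_0)$ are pointed, and homomorphisms preserve the point. Two coalgebras are *behaviourally equivalent* if they have homomorphisms into a common coalgebra. A coalgebra is *reachable* if it has no proper subcoalgebra containing $x_0$.

We assume that $G$ preserves injections and finite intersections. This can always be arranged by changing $G$ on the empty set and empty maps [18], which does not affect pointed coalgebras. For $B\subseteq X$ we regard $GB$ as a subset of $GX$. The functor is *accessible* if there is an infinite cardinal $\kappa$ such that every $t\in GX$ lies in some $GB$ with $|B|\le\kappa$. A *polynomial* functor has the form $FX=\coprod_{\sigma\in\Sigma}X^{K_\sigma}$, with arbitrary sets $K_\sigma$ as arities.

**Definition 2.2.** $G$ *has supports* if there is a natural transformation $\operatorname{supp}\colon G\to\mathcal P$ such that $t\in GB\iff\operatorname{supp}t\subseteq B$ for all $t\in GX$ and $B\subseteq X$.

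The first two parts of the next lemma are standard; see [10].

**Lemma 2.3.**
1. $t\in GB$ iff $Gf(t)=Gg(t)$ for all $f,g\colon X\to Y$ that agree on $B$.
2. $G$ has supports iff it preserves inverse images and arbitrary intersections.
3. If $F$ is polynomial and $S\colon G\to\mathcal PF$ is natural and injective, then $G$ has supports, and $\operatorname{supp}t=\bigcup_{(\sigma,u)\in S(t)}\operatorname{im}u$.

### 2.3 Simulations

**Definition 2.4 (see [16]).** A *lax extension* $L$ of $G$ assigns to each relation $R\subseteq X\times Y$ a relation $LR\subseteq GX\times GY$ such that
$$R\subseteq Q\Rightarrow LR\subseteq LQ,\qquad LR;LQ\subseteq L(R;Q),\qquad Gf\subseteq Lf,\qquad (Gf)^\circ\subseteq L(f^\circ).$$
An *$L$-simulation* from $(X,\xi)$ to $(Y,\zeta)$ is a relation $R$ such that $x\,R\,y$ implies $\xi(x)\,LR\,\zeta(y)$.

**Lemma 2.5.**
1. $s\;L(f;R;g^\circ)\;s'$ iff $Gf(s)\;LR\;Gg(s')$.
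2. If $t\in GB$, $t'\in GC$ and $t\;LR\;t'$, then $t\;L(R\cap(B\times C))\;t'$.

Thus ${\sqsubseteq}=L(\mathrm{id})$ is a preorder for which every $Gh$ is monotone. We call $L$ *antisymmetric* if $\sqsubseteq$ is. The *lax homomorphisms* are the pointed maps $h$ with $Gh(\xi(x))\sqsubseteq\zeta(h(x))$ for all $x$. By Lemma 2.5, they are the pointed maps whose graphs are $L$-simulations.

**Example 2.6.** Let $W$ be a commutative monoid, and let $W^{(X)}$ be the set of finitely supported maps $t\colon X\to W$. Put $t(B)=\sum_{x\in B}t(x)$. A map $h$ acts by sending $t$ to $y\mapsto t(h^{-1}(y))$. Suppose that $W$ is partially ordered, with monotone addition and least element $0$. Then
$$t\;LR\;t'\iff t(B)\le t'(R[B])\ \text{ for all }B\subseteq X$$
defines a lax extension, and $\sqsubseteq$ is the pointwise order. For $W=\mathbb R_{\ge0}$, it restricts to the functors $\mathcal D$ and $\mathcal D_{\le1}$ of finite distributions and subdistributions.

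### 2.4 Non-deterministic systems

For polynomial $F$, let $\mathsf{Sys}(F)$ be the category of pointed $\mathcal PF$-coalgebras and pointed maps that preserve transitions. A *transition* of $x$ is an element $(\sigma,u)\in\xi(x)$, and $h$ preserves it if $(\sigma,h\cdot u)$ is a transition of $h(x)$.

The path category of [19] has the following concrete form. A *path of length $n$* is a tree of height at most $n$. Each node of depth less than $n$ either is dead, or carries a symbol $\sigma$ and has one child for each $k\in K_\sigma$. Nodes of depth $n$ carry nothing. Paths are ordered by truncation. The system $Jp$ has the nodes of $p$ as states, and one transition at each node that carries a symbol.

**Proposition 2.7 ([19, Section 3.4]).** In $\mathsf{Sys}(F)$, every homomorphism is open. The states of a system $Z$ visited by runs form its least pointed subcoalgebra $Z_0$, and every open map out of $Z$ restricts to a homomorphism on $Z_0$.

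## 3 Open map situations for general branching

### 3.1 Rich families

**Definition 3.1.** Let $G$ have supports. A lax extension $L$ *respects supports* if $t\;LR\;t'$ implies that every element of $\operatorname{supp}t$ is $R$-related to an element of $\operatorname{supp}t'$.

The extension in Example 2.6 respects supports, as one sees by taking $B$ to be a singleton. A suitable extension always exists.

**Proposition 3.2.** Every functor with supports has a lax extension $L_0$ that respects supports and satisfies $L_0(\mathrm{id})=\mathrm{id}$.

Now let $G$ be accessible with supports, and let $L$ respect them. Fix an infinite cardinal $\kappa$ that bounds the size of all supports.

**Definition 3.3.** For a family $u\colon N\times\kappa\to X$, put
$$R_u=\{(i,u(i,k))\mid i\in N,\ k\in\kappa\}\subseteq N\times X.$$
The family is *rich* if $\{k\mid u(i,k)=x\}$ has cardinality $\kappa$ for every $(i,x)\in R_u$.

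Let $F$ be the polynomial functor with a symbol $(N,s)$ of arity $N\times\kappa$ for each $N\subseteq\kappa$ and $s\in GN$. For $t\in GX$ define
$$S(t)=\{((N,s),u)\in FX\mid u\text{ is rich},\ \operatorname{im}u\subseteq\operatorname{supp}t,\ s\;L(R_u)\;t\}.$$

**Example 3.4.** The obstruction in [5] is the homomorphism that merges successors $x_1,\dots,x_n$, each of probability $1/n$, into a single successor $y$. A step of fixed positive probability into $y$ cannot be lifted once $n$ is large.

Take instead $\kappa=\omega$, a singleton $N$, and the Dirac distribution $s$. The constant family $y,y,y,\dots$ is a transition with symbol $(N,s)$. For every $n$, it lifts to the transition $x_1,\dots,x_n,x_1,\dots,x_n,\dots$ with the same symbol.

**Theorem 3.5.** Let $L$ be an antisymmetric lax extension of an accessible functor $G$. The following are equivalent.
1. $G$ has supports and $L$ respects them.
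2. There are a polynomial functor $F$ and a natural transformation $S\colon G\to\mathcal PF$ such that, for all $R,t,t'$,
$$t\;LR\;t'\iff\forall(\sigma,u)\in S(t)\ \ \exists(\sigma,u')\in S(t')\ \ \forall k\in K_\sigma.\ \ u(k)\,R\,u'(k).\tag{$*$}$$

In this case $S$ is injective, and $F$ and $S$ can be taken from Definition 3.3.

The right-hand side of $(*)$ is the ordinary simulation condition for non-deterministic systems. Preservation of weak pullbacks is not assumed.

### 3.2 Embedding coalgebras into non-deterministic systems

For $G,L,S$ as in Theorem 3.5, put $E(X,\xi,x_0)=(X,S\cdot\xi,x_0)\in\mathsf{Sys}(F)$. The set of states is unchanged.

**Theorem 3.6.** Let $X$ and $Y$ be $G$-coalgebras.
1. The morphisms $EX\to EY$ are exactly the lax homomorphisms $X\to Y$.
2. Every homomorphism is open. If $X$ is reachable, every open map $EX\to EY$ is a homomorphism.
3. $X$ and $Y$ are behaviourally equivalent iff there is a span of open maps $EX\leftarrow Z\to EY$.
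4. Some $L$-simulation relates $x_0$ to $y_0$ iff there is a span $EX\leftarrow Z\to EY$ whose left leg is open.

By Proposition 3.2, this applies to every accessible functor with supports.

### 3.3 Open maps exist exactly for functors with supports

For the converse, we allow arbitrary categories of systems and paths.

**Definition 3.7.** An *open map model* of $G$ consists of an open map situation $J\colon\mathbb P\to\mathbb M$, a functor $E$ from $G$-coalgebras and homomorphisms to $\mathbb M$, and a functor $U\colon\mathbb M\to\mathsf{Set}$ such that $UE$ is the carrier functor. We require:

- **(M1)** $E$ sends homomorphisms to open maps.
- **(M2)** If $E(X,\xi,x_0)$ and $E(X,\xi',x_0)$ are related by a strong path bisimulation all of whose pairs $(r,r')$ satisfy $Ur=Ur'$, then $\xi(x_0)=\xi'(x_0)$.

**Remark 3.8.** The map $Ur$ lists the states visited by the run $r$. So (M2) asks that paths can distinguish different transitions at least when the names of states are observable. Some such condition is needed, since (M1) holds trivially for $\mathbb P=\{0\}$.

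Nothing else is required. Paths need not be coalgebras, $\mathbb P$ may be large, and $\mathbb M$ need not have limits. The functor $U$ need not be faithful, so models may use hidden auxiliary states.

**Theorem 3.9.** For every set functor $G$, the following are equivalent.
1. $G$ has an open map model.
2. $G$ preserves inverse images and intersections.

If $G$ is accessible, they are also equivalent to:

3. $G$ is isomorphic to a subfunctor of $\mathcal PF$ for a polynomial functor $F$.

In that case, the embedding of Theorem 3.6 is an open map model.

One consequence does not mention paths at all.

**Corollary 3.10.** A finitary set functor embeds into a functor preserving weak pullbacks iff it preserves inverse images.

## 4 Instances

### 4.1 Weighted systems

The least support of $t\in W^{(X)}$ is $\{x\mid t(x)\ne0\}$. This assignment is natural iff $W$ is *positive*, meaning that $v+w=0$ implies $v=w=0$. Theorem 3.9 therefore gives:

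**Corollary 4.1.** $W$-weighted systems have an open map model iff $W$ is positive.

Non-negative real weights and tropical weights are covered. Weights in $\mathbb Z$, in $\mathbb R$, or in any other non-trivial group admit no model.

### 4.2 Probabilistic systems

Apply Example 2.6 to $\mathcal D_{\le1}(A\times-)$, separately for each label in $A$. The resulting category of lax homomorphisms is the one in the impossibility theorem of [5]. Theorem 3.6 gives:

**Corollary 4.2.** Generative probabilistic systems and their lax homomorphisms embed fully into $\mathsf{Sys}(F)$, for a polynomial functor $F$ with countable arities. Among these morphisms, the open maps with reachable domain are the homomorphisms with reachable domain. Two systems are connected by a span of open maps iff they are probabilistically bisimilar.

Accessible functors with supports are closed under composition. Hence Segala systems, the coalgebras of $\mathcal P_{\mathsf f}(A\times\mathcal D-)$, are covered too. Infinite arities cannot be avoided.

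**Proposition 4.3.** $\mathcal D$ does not embed into $\mathcal PF$ for any polynomial functor $F$ with finite arities.

### 4.3 Neighbourhood systems

The monotone neighbourhood functor does not preserve inverse images [8, Example 3.10]. The filter functor does not preserve intersections, since the cofinite filter on $\mathbb N$ has no least support. Neither has an open map model, although the filter functor preserves weak pullbacks.

## 5 Continuous state spaces

Measures have no least supports in general, so we now consider runs up to null sets. This is the counterpart of restricting to reachable states.

Fix a countable set $A$. A *labelled Markov process* is a measurable space $X$ with a point $x_0$ and subprobability kernels $\tau_a$ on $X$, for $a\in A$. It is *analytic* if $X$ is an analytic space. Two processes are *bisimilar* if their initial states are related by an equivalence on $X+Y$ under which related states give equal $\tau_a$-mass to every measurable union of classes, for every $a$.

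For $w\in A^*$ define measures $\mu_w$ by $\mu_\varepsilon=\delta_{x_0}$ and $\mu_{wa}=\int\tau_a(x)\,\mu_w(dx)$. A measurable set is *negligible* if it is null for every $\mu_w$. *Almost everywhere* (a.e.) means outside a negligible set.

**Definition 5.1.** A *functional simulation* is a pointed measurable map $h$ such that
$$h_*\tau_a(x)\le\tau_a(h(x))\quad\text{for all $a$ and almost all $x$.}$$
It is a *zigzag morphism* if equality holds a.e. The category $\mathsf{LMP}$ consists of all labelled Markov processes and functional simulations modulo equality a.e.

On countable discrete reachable systems, only the empty set is negligible, and the morphisms are the usual lax homomorphisms.

Let $\Omega=[0,1]^{\omega_1}$, with the product $\sigma$-algebra and the product $\lambda$ of Lebesgue measures.

**Definition 5.2.** A *path* is a word $p=(a_1,D_1)\cdots(a_n,D_n)$, where $a_k\in A$, the set $D_k\subseteq D_{k-1}\times\Omega$ is measurable, and $D_0=\Omega^0$ is a point. Paths are ordered by prefix. The process $Jp$ has state space $D_0+\dots+D_n$ and starts in $D_0$. Its only non-zero transitions are
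$$\tau_{a_k}(\omega)(B)=\lambda\{\omega'\mid(\omega,\omega')\in B\cap D_k\}\qquad(\omega\in D_{k-1}).$$
The functor $J$ sends prefixes to inclusions.

A run is thus a realization of a part of the process by random variables. These depend on only countably many coordinates of $\Omega$. The unused coordinates play the role of richness.

**Theorem 5.3.** Let $X$ and $Y$ be analytic labelled Markov processes.
1. A morphism $X\to Y$ is open iff it is a zigzag morphism.
2. $X$ and $Y$ are bisimilar iff there is a span of open maps $X\leftarrow Z\to Y$ in $\mathsf{LMP}$. The space $Z$ can be chosen standard Borel.

Again the paths must be larger than the systems of interest.

**Proposition 5.4.** Consider an open map situation in $\mathsf{LMP}$ whose paths are analytic. If all zigzag morphisms between analytic processes are open, then all morphisms are open.

## 6 Conclusions and further work

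Over sets, open maps can describe exactly those branching types whose transitions have a natural set of successors. For accessible functors, non-deterministic tree automata already contain all of them. This answers the question of [19] on probabilistic and weighted branching, and Theorem 5.3 supplies the open map description sought in [3].

The classification is specific to $\mathsf{Set}$. We leave open the corresponding question for nominal sets and other toposes, where the choices made for rich families are not freely available.

## A Omitted Proofs

### Proof of Lemma 2.3

1. Necessity is clear. For sufficiency, let $f,g\colon X\to X+_BX$ be the pushout injections. Then $Gf(t)=Gg(t)$ lies in $G(f[X])\cap G(g[X])=G(f[B])$. Since $Gf$ is injective, $t\in GB$.

2. If $G$ has supports, both preservation properties follow directly from Definition 2.2. Conversely, preservation of intersections gives a least set $\operatorname{supp}t$ among the $B$ with $t\in GB$. Preservation of inverse images gives, for all $C$,
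$$\operatorname{supp}Gf(t)\subseteq C\iff t\in G(f^{-1}[C])\iff f[\operatorname{supp}t]\subseteq C.$$
So $\operatorname{supp}$ is natural.

3. Let $V(t)$ be the stated union. It is natural in $X$, so $t\in GB$ implies $V(t)\subseteq B$. Conversely, let $V(t)\subseteq B$ and let $f,g$ agree on $B$. Then $S(Gf(t))=S(Gg(t))$, so $Gf(t)=Gg(t)$. By part 1, $t\in GB$. ∎

### Proof of Lemma 2.5

1. For "if", compose $s\;Lf\;Gf(s)\;LR\;Gg(s')\;L(g^\circ)\;s'$. For "only if", compose $Gf(s)\;L(f^\circ)\;s\;L(f;R;g^\circ)\;s'\;Lg\;Gg(s')$ and use $f^\circ;f;R;g^\circ;g\subseteq R$.

2. Let $i,j$ be the inclusions of $B,C$. Then $t\;L(i^\circ;i)\;t$ and $t'\;L(j^\circ;j)\;t'$. Compose these with $t\;LR\;t'$. ∎

### Proof of Proposition 2.7

We give the short direct argument. Along a homomorphism $h$, every transition of $h(x)$ is the image of a transition of $x$. So extensions of runs lift node by node, by induction on depth.

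Let $x=r(\nu)$ for a run $r$ and a node $\nu$. Truncate the path at the depth of $\nu$. Given a symbol $\sigma$, extend the truncated path by putting $\sigma$ at $\nu$ and declaring the other nodes of that depth dead. Extensions of the run to this path correspond to the $\sigma$-transitions of $x$.

Hence the visited states form a subcoalgebra, and an open map reflects the transitions at each of them. By induction on depth, they lie in every pointed subcoalgebra. ∎

### Proof of Proposition 3.2

Given $t\in GX$, $t'\in GY$ and $R$, put $R'=R\cap(\operatorname{supp}t\times\operatorname{supp}t')$. Declare $t\;L_0R\;t'$ iff

- (a) $R'$ has domain $\operatorname{supp}t$ and range $\operatorname{supp}t'$, and
- (b) $Gf(t)=Gg(t')$ for all $f\colon X\to Z$ and $g\colon Y\to Z$ with $f(x)=g(y)$ whenever $x\,R'\,y$.

This definition is monotone in $R$ and commutes with converses. For $R=h$ and $t'=Gh(t)$, condition (a) is the naturality of $\operatorname{supp}$. Condition (b) holds because $f$ and $g\cdot h$ agree on $\operatorname{supp}t$. This proves the two axioms on maps. Taking $f=g=\mathrm{id}$ then shows $L_0(\mathrm{id})=\mathrm{id}$, and $L_0$ respects supports by (a).

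For composition, let $t\;L_0R\;t'\;L_0Q\;t''$, with restrictions $R'$ and $Q'$. The restriction of $R;Q$ contains $R';Q'$, so it satisfies (a).

Let $f,g$ be as in (b) for $R;Q$. Since $G$ preserves injections, we may assume that their codomain $Z$ is non-empty. Every $y\in\operatorname{supp}t'$ has an $R'$-predecessor and a $Q'$-successor, and $f(x)=g(z)$ whenever $x\,R'\,y\,Q'\,z$. So all these values coincide; call the common value $m(y)$. Extend $m$ arbitrarily to $Y$. Two applications of (b) give $Gf(t)=Gm(t')=Gg(t'')$. ∎

### Proof of Theorem 3.5

(2 ⇒ 1) If $S(t)=S(t')$, then $(*)$ gives $t\sqsubseteq t'\sqsubseteq t$. So $S$ is injective. Lemma 2.3(3) provides supports, and by $(*)$ they are respected.

(1 ⇒ 2) Take $F$ and $S$ from Definition 3.3.

*The forward implication of $(*)$.* Let $t\;LR\;t'$ and $((N,s),u)\in S(t)$. Put $R'=R\cap(\operatorname{supp}t\times\operatorname{supp}t')$. By Lemma 2.5(2), $t\;LR'\;t'$.

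For $(i,x)\in R_u$, the set $K_{i,x}=\{k\mid u(i,k)=x\}$ has cardinality $\kappa$. The set $R'[x]$ has cardinality at most $\kappa$, and it is non-empty because $L$ respects supports. Choose a surjection $K_{i,x}\to R'[x]$ all of whose fibres have cardinality $\kappa$.

For each $i$, the sets $K_{i,x}$ partition $\kappa$. So these surjections assemble into a family $u'\colon N\times\kappa\to\operatorname{supp}t'$. By construction, $u'$ is rich, $u(i,k)\,R\,u'(i,k)$ for all $i,k$, and $R_{u'}=R_u;R'$. From $s\;L(R_u)\;t\;LR'\;t'$ we obtain $s\;L(R_{u'})\;t'$. Thus $((N,s),u')\in S(t')$.

*The backward implication.* Choose $N\subseteq\kappa$, an injection $e\colon N\to X$ with image $\operatorname{supp}t$, and $s\in GN$ with $Ge(s)=t$. The family $u(i,k)=e(i)$ is rich and has $R_u=e$, so $((N,s),u)\in S(t)$. Its match $u'$ satisfies $s\;L(R_{u'})\;t'$ and $R_{u'}\subseteq e;R$. Hence $s\;L(e;R)\;t'$, and Lemma 2.5(1) gives $t\;LR\;t'$.

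*Naturality.* The forward implication applied to $t\;Lh\;Gh(t)$ gives $Fh[S(t)]\subseteq S(Gh(t))$. Applied to $Gh(t)\;L(h^\circ)\;t$, it gives the reverse inclusion. ∎

### Proof of Theorem 3.6

1. By $(*)$, a pointed map preserves transitions iff its graph is an $L$-simulation.

2. Since $S$ is natural and injective, a map is a $G$-homomorphism $X\to Y$ iff it is a $\mathcal PF$-homomorphism $EX\to EY$. By Lemma 2.3(3), $X$ and $EX$ have the same subcoalgebras. Now apply Proposition 2.7.

We prove part 4 before part 3. For a relation $R$ containing $(x_0,y_0)$, let $Z_R$ be the system with state set $R$ and initial state $(x_0,y_0)$. Its transitions at $(x,y)$ are the $(\sigma,v)\in FR$ whose two projections are transitions of $x$ and $y$. Both projections are morphisms. By $(*)$, the left one is a homomorphism, hence open, if $R$ is an $L$-simulation.

Conversely, consider a span $f\colon Z\to EX$, $g\colon Z\to EY$ with $f$ open. For $z\in Z_0$, each transition of $f(z)$ lifts to $z$, has its targets in $Z_0$, and maps to a transition of $g(z)$. By $(*)$, the relation $\{(f(z),g(z))\mid z\in Z_0\}$ is an $L$-simulation. This proves part 4.

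For part 3, let $f,g$ be homomorphisms from $X,Y$ into a common coalgebra. By Lemma 2.5(1), both $R=f;g^\circ$ and $R^\circ$ are $L$-simulations. So both projections of $Z_R$ are open.

Conversely, a span of open maps restricts to a span of $\mathcal PF$-homomorphisms on $Z_0$. Form its pushout $f\colon EX\to Q$, $g\colon EY\to Q$. Pushouts of coalgebras are computed in $\mathsf{Set}$, so $f$ and $g$ are jointly surjective. The structure of $Q$ sends $f(x)$ to $S(Gf(\xi(x)))$, and similarly for $g$. It therefore factors through the injection $S$. This makes $Q$ a $G$-coalgebra, and $f,g$ are $G$-homomorphisms. ∎

### Proof of Theorem 3.9

**(1 ⇒ 2)** If $G1=\emptyset$, then $G$ is constantly empty and the claim is trivial. Otherwise fix $e\in G1$.

For $t\in GX$, let $T(X,t)$ be the coalgebra on $X+\{\ast\}$ with initial state $\ast$, in which $\ast\mapsto t$ and each $x\in X$ is sent to the copy of $e$ in $G\{x\}$. Every map $f\colon X\to Y$ gives a homomorphism $f+1\colon T(X,t)\to T(Y,Gf(t))$. By (M1), its image $\hat f$ under $E$ is open. Define
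$$V(t)=\{x\in X\mid x\in\operatorname{im}Ur\text{ for some run $r$ in }ET(X,t)\}.$$

Since $J0$ is initial, lifting along $0\to p$ shows that the runs in $ET(Y,Gf(t))$ are exactly the composites $\hat f\cdot r$. As $U\hat f=f+1$, it follows that $V(Gf(t))=f[V(t)]$. In particular, $t\in GB$ implies $V(t)\subseteq B$.

Now suppose $V(t)\subseteq B$, and let $f,g\colon X\to Y$ agree on $B$. The pairs $(\hat f\cdot r,\ \hat g\cdot r)$ form a strong path bisimulation between $ET(Y,Gf(t))$ and $ET(Y,Gg(t))$. Each pair satisfies $U(\hat f\cdot r)=U(\hat g\cdot r)$, because $Ur$ takes values in $V(t)+\{\ast\}$. By (M2), $Gf(t)=Gg(t)$. Lemma 2.3(1) gives $t\in GB$.

So $G$ has supports, and Lemma 2.3(2) applies.

**(2 ⇒ 1)** Let $L=L_0$ be as in Proposition 3.2. As paths take the finite alternating words
$$(N_1,s_1)\,i_1\,(N_2,s_2)\,i_2\cdots,\qquad N_k\text{ a set},\quad s_k\in GN_k,\quad i_k\in N_k,$$
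ending in either kind of letter and ordered by prefix. A *run* of such a word in $(X,\xi,x_0)$ is a sequence $x_0,R_1,x_1,R_2,\dots$, with one entry after $x_0$ for each letter, such that
$$R_k\subseteq N_k\times\operatorname{supp}\xi(x_{k-1}),\qquad s_k\;L(R_k)\;\xi(x_{k-1}),\qquad i_k\,R_k\,x_k.$$
A homomorphism $h$ acts on runs by $x_k\mapsto h(x_k)$ and $R_k\mapsto R_k;h$.

Let $\mathbb M$ have the words and the coalgebras as objects. Its morphisms are the prefix relations between words, the runs from words to coalgebras, and the homomorphisms between coalgebras. Let $J$ and $E$ be the inclusions. The functor $U$ sends a coalgebra to its carrier, a word with $n$ letters of the second kind to $\{0,\dots,n\}$, and a run to $k\mapsto x_k$.

For (M1) it suffices to lift one letter at a time. A relation $R'$ chosen at $h(x)$ lifts to
$$R=(R';h^\circ)\cap(N\times\operatorname{supp}\xi(x)).$$
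Indeed, $s\;LR\;\xi(x)$ by Lemma 2.5, and $R;h=R'$ by the naturality of $\operatorname{supp}$. A state $y$ with $i\,(R;h)\,y$ lifts by the definition of $R;h$.

For (M2), put $t=\xi(x_0)$, $t'=\xi'(x_0)$ and $N=\operatorname{supp}t$. Let $j\colon N\to X$ be the inclusion, and write $t=Gj(s)$. The run $(x_0,j)$ of the word $(N,s)$ is related to some run $(x_0,R')$ for $\xi'$. Whenever $i\,R'\,x$, the latter run extends by $x$. The former must match this extension with the same state, so $j(i)=x$. Hence $R'\subseteq j$ and $s\;Lj\;t'$. This gives $t\;L(\mathrm{id})\;t'$, so $t=t'$.

**The accessible case.** Proposition 3.2 and Theorem 3.5 give (2 ⇒ 3), and Lemma 2.3 gives (3 ⇒ 2).

The embedding of Theorem 3.6, with $U$ the carrier functor, satisfies (M1) by part 2 of that theorem. A bisimulation as in (M2), applied to paths of length one, shows $S(\xi(x_0))=S(\xi'(x_0))$. Since $S$ is injective, (M2) holds. ∎

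### Proof of Corollary 3.10

A finitary functor preserving finite intersections preserves all intersections. So if it preserves inverse images, it embeds into some $\mathcal PF$, and $\mathcal PF$ preserves weak pullbacks.

Conversely, let $G\subseteq H$, where $H$ preserves weak pullbacks and hence inverse images. Lemma 2.3(1), applied to both functors, gives $GB=GX\cap HB$. So $G$ preserves inverse images. ∎

### Proof of Proposition 4.3

Let $S\colon\mathcal D\to\mathcal PF$ be natural. Consider $\mu=(\frac12,\frac12)$ and $\nu=(\frac13,\frac23)$ on $\{0,1\}$, and let $(\sigma,u)\in S(\mu)$ have arity $n$.

Let $\gamma$ be uniform on $6(n+1)$ points, and choose $f$ with $\mathcal Df(\gamma)=\mu$. By naturality, $u=f\cdot v$ for some $(\sigma,v)\in S(\gamma)$. Since $v$ takes at most $n$ values, there is a map $g$ that agrees with $f$ on them and satisfies $\mathcal Dg(\gamma)=\nu$. Then $(\sigma,u)=(\sigma,g\cdot v)\in S(\nu)$.

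The same argument applies with $\mu$ and $\nu$ exchanged. So $S(\mu)=S(\nu)$, and $S$ is not injective. ∎

### Auxiliary facts on Markov processes

We use four standard facts. In (F1) and (F2), all spaces are standard Borel and $X$ is non-empty.

- **(F1)** [13, Lemma 3.22] For a probability kernel $\rho$ from $T$ to $X$, there is a measurable $\phi\colon T\times[0,1]\to X$ such that each $\phi(t,-)$ has law $\rho(t)$ under Lebesgue measure.
- **(F2)** [14, Theorem 1.25] Let $\tau$ be a subprobability kernel from $T$ to $X$, and let $h\colon X\to Y$ be measurable. There is a probability kernel $\rho$ from $T\times Y$ to $X$ such that, for every $t$, the measure $(h_*\tau(t))(dy)\,\rho(t,y)(dx)$ is the image of $\tau(t)$ under $x\mapsto(h(x),x)$.
- **(F3)** A measurable subset of $\Omega^n$ depends on only countably many coordinates, since the sets with this property form a $\sigma$-algebra. The same holds for a measurable map from such a subset to a standard Borel space, since countably many Borel sets separate points.
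- **(F4)** [3, 4] Analytic processes are bisimilar iff their initial states satisfy the same formulas $\varphi::=\top\mid\varphi\wedge\varphi\mid\langle a\rangle_q\varphi$, with $q\in\mathbb Q\cap[0,1]$. Here $x\models\langle a\rangle_q\varphi$ iff $\tau_a(x)([\![\varphi]\!])>q$.

*$\mathsf{LMP}$ is a category.* A functional simulation satisfies $h_*\mu_w\le\mu_w$, by induction on $w$. So preimages of negligible sets are negligible. Hence functional simulations compose, and composition respects equality a.e. If $B$ is negligible, then $\tau_a(x)(B)=0$ for almost all $x$. So being a zigzag morphism does not depend on the representative.

*Reduction to standard Borel spaces.* Let $X$ be analytic. Analytic sets are universally measurable and there are countably many $\mu_w$. So $X$ has a standard Borel measurable subset $X_0$ with negligible complement. Put
$$X_{k+1}=\{x\in X_k\mid\tau_a(x)(X\setminus X_k)=0\text{ for all }a\}.$$
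The set $\bigcap_kX_k$ is standard Borel, has negligible complement, and is closed under transitions. Its inclusion preserves the truth of formulas. It is an isomorphism in $\mathsf{LMP}$, whose inverse sends the complement to $x_0$, and both maps are zigzag morphisms. We may therefore replace "analytic" by "standard Borel" in the two remaining proofs.

*Runs.* In $Jp$, the measure $\mu_{a_1\cdots a_k}$ is $\lambda^k$ restricted to $D_k$, and the other $\mu_w$ vanish. So a run in $X$ is a family of measurable maps $r_k\colon D_k\to X$, modulo null sets, where $r_0$ picks $x_0$ and
$$\operatorname{law}r_k(\omega,-)\le\tau_{a_k}(r_{k-1}(\omega))\quad\text{for almost all }\omega\in D_{k-1}.\tag{$\dagger$}$$
The law is taken under $\lambda$ restricted to the section of $D_k$ at $\omega$. Call the $k$-th step *exact* if equality holds.

If $X$ is standard Borel, every run of length $n$ has an exact extension by any label $a$. To see this, complete $\tau_a$ to a probability kernel into $X+\{\bot\}$ and take $\phi$ from (F1). Put $r_{n+1}(\omega,\omega')=\phi(r_n(\omega),\omega'_0)$, and let $D_{n+1}$ be the set where this value is not $\bot$.

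### Proof of Theorem 5.3

**Zigzag morphisms are open.** It suffices to lift an extension by one letter $(a,D)$. Let $r$ be a run of length $n$ in $X$, and let $s\colon D\to Y$ extend $h\cdot r$.

Take $\rho$ from (F2) for $\tau_a$ and $h$, and $\phi$ from (F1) for $\rho$. By (F3), there is $\alpha<\omega_1$ such that neither $D$ nor $s$ depends on coordinate $\alpha$ of the last factor $\Omega$. On $D$ define
$$r_{n+1}(\omega,\omega')=\phi\big(r_n(\omega),\ s(\omega,\omega'),\ \omega'_\alpha\big).$$

Write $x=r_n(\omega)$ and $\nu_\omega=\operatorname{law}s(\omega,-)$. For almost all $\omega$ we have $\nu_\omega\le\tau_a(h(x))=h_*\tau_a(x)$. By the choice of $\alpha$, the joint law of $s(\omega,-)$ and $r_{n+1}(\omega,-)$ is
$$\nu_\omega(dy)\,\rho(x,y)(dx')\ \le\ (h_*\tau_a(x))(dy)\,\rho(x,y)(dx').$$

The measure on the right has second marginal $\tau_a(x)$, which proves $(\dagger)$ for $r_{n+1}$. It is also concentrated on the Borel set $\{(y,x')\mid y=h(x')\}$. By Fubini's theorem, $h\cdot r_{n+1}=s$ a.e.

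**Open maps are zigzag morphisms.** Fix $w\in A^*$ of length $n$, and $a\in A$. Repeated exact extension gives a run $r$ in $X$ such that $r_n$ has law $\mu_w$. Extend $h\cdot r$ exactly by $a$, and lift this extension to $r_{n+1}$. For almost all $\omega$,
$$\tau_a(h(r_n(\omega)))=h_*\operatorname{law}r_{n+1}(\omega,-)\le h_*\tau_a(r_n(\omega)).$$

So the measurable set $\{x\mid\tau_a(h(x))(Y)>\tau_a(x)(X)\}$ is $\mu_w$-null. As $w$ was arbitrary, it is negligible. For almost all $x$, the two sides of $h_*\tau_a(x)\le\tau_a(h(x))$ therefore have the same total mass, and so are equal.

**Bisimilarity gives a span.** Let $\Phi$ be the countable set of formulas. Let $\theta\colon X\to2^\Phi$ and $\theta'\colon Y\to2^\Phi$ be the Borel maps recording which formulas a state satisfies. The set
$$Z=\{(x,y)\mid\theta(x)=\theta'(y)\}$$
is Borel, and it contains $(x_0,y_0)$ by (F4).

For $(x,y)\in Z$ we have $\tau_a(x)([\![\varphi]\!])=\tau_a(y)([\![\varphi]\!])$ for every $\varphi$. So $\theta_*\tau_a(x)$ and $\theta'_*\tau_a(y)$ agree on the sets $\{c\mid c(\varphi_1)=\dots=c(\varphi_m)=1\}$, for $m\ge0$. These sets form a generating $\pi$-system containing the whole space. Hence the two measures are equal.

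Take $\rho_a$ from (F2) for the kernel $\tau_a$ on $Y$ and the map $\theta'$. For $(x,y)\in Z$ define a measure on $X\times Y$ by
$$\tau_a(x,y)=\tau_a(x)(dx')\,\rho_a(y,\theta(x'))(dy').$$
This is measurable in $(x,y)$, and its first marginal is $\tau_a(x)$. Its image under $\theta\times\mathrm{id}$ is $(\theta'_*\tau_a(y))(dc)\,\rho_a(y,c)(dy')$, which is the image of $\tau_a(y)$ under $y'\mapsto(\theta'(y'),y')$. So it has second marginal $\tau_a(y)$ and is concentrated on $Z$.

Thus $Z$ is a standard Borel process whose projections are zigzag morphisms. They are open by part 1.

**A span gives bisimilarity.** Let $f\colon Z\to X$ and $g\colon Z\to Y$ be open, with $Z$ arbitrary. We show by induction on $\varphi$ that, for every run $r$ in $Z$, of any length $n$,
$$f(r_n(\omega))\models\varphi\iff g(r_n(\omega))\models\varphi\quad\text{for almost all }\omega\in D_n.$$

Only the case $\langle a\rangle_q\psi$ needs an argument. Extend $f\cdot r$ exactly by $a$, and lift this extension along $f$ to $r_{n+1}$. We use, in turn, exactness, the induction hypothesis with Fubini's theorem, and $(\dagger)$ in $Y$. For almost all $\omega$,
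$$\begin{aligned}\tau_a(f(r_n(\omega)))([\![\psi]\!])&=\lambda\{\omega'\mid f(r_{n+1}(\omega,\omega'))\models\psi\}\\&=\lambda\{\omega'\mid g(r_{n+1}(\omega,\omega'))\models\psi\}\\&\le\tau_a(g(r_n(\omega)))([\![\psi]\!]),\end{aligned}$$
where $\omega'$ ranges over the section of $D_{n+1}$. The reverse inequality is symmetric, which completes the induction. The case $n=0$ and (F4) give bisimilarity. ∎

### Proof of Proposition 5.4

Let $Y=Jp$ be a path, which we may assume standard Borel. Give $X=Y\times[0,1]$ the initial state $(y_0,0)$ and the kernels $\tau_a(y,z)=\tau_a(y)\otimes\mathrm{Leb}$.

The projection $X\to Y$ is a zigzag morphism, hence open. So the run $\mathrm{id}_Y$ lifts to a morphism $s=(s_1,s_2)\colon Y\to X$ with $s_1=\mathrm{id}$ a.e. In the inequality
$$s_*\tau_a(y_0)\le\tau_a(y_0)\otimes\mathrm{Leb},$$
the left side is concentrated on the graph of $s_2$, and this graph is null for the right side. Hence $\tau_a(y_0)=0$ for every $a$.

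It follows that $Y\setminus\{y_0\}$ is negligible, so $Y$ is initial in $\mathsf{LMP}$. Thus $J$ sends every morphism to an isomorphism, and every morphism of $\mathsf{LMP}$ is open. ∎
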